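\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\usepackage{amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\T}{\mathrm{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EG}{E_{\mathrm{GHZ}}}

\begin{document}
\title{Tight distillation rates of quantum states
for perfectly secure secret sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much pure entanglement must be present in a quantum state
that allows perfectly secure secret sharing.
If each of $m$ players has a shield of dimension $d$
and $t$ of them may be dishonest, then the least possible rate of
distilling Greenberger-Horne-Zeilinger states is of order exactly $d^{-(m-t)}$.
When all players but one may be dishonest, our upper and lower bounds
agree within a factor of eight for every $m$ and $d$.
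We also find the least rate within a factor of two
for bipartite splits, and for private states
with any number of parties and any key size.
We finally obtain a rate for every access structure,
which has the optimal order for threshold schemes.
\end{abstract}

\maketitle

{\em Introduction.---}
Perfect secrecy does not require a maximally entangled state.
The states that give a perfect key upon measurement are the private
states~\cite{HHHO1,HHHO2,AH}, in which extra systems called shields
protect the key from an eavesdropper, Eve.
Private states are always distillable~\cite{HA},
but their distillable entanglement can tend to zero
as the shields grow~\cite{HHHO1}.

Chi {\em et al.}~\cite{Chi} characterized the states that play the same role
in the sharing of a classical secret~\cite{HBB}.
They proved that these states are distillable across every bipartite split,
and suggested, by appeal to a criterion for multiqubit states~\cite{DCT},
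that Greenberger-Horne-Zeilinger (GHZ) states can be distilled as well.
Choi and Lee~\cite{CL1,CL2} later characterized the states
that also withstand dishonest players.
We ask for the quantitative law behind these results:
how many GHZ states per copy does perfect security guarantee?

Let party $0$ be the dealer and parties $1,\ldots,m$ the players.
Party $i$ holds a key qubit $A_i$ and a shield $A_i'$ of finite dimension $d_i$,
and Eve holds a purifying system $E$.
For $0\le t\le m-1$, we call a state {\em $t$-secure}
if it meets two conditions.
(i)~Measuring the key qubits in the standard basis
gives a uniformly random string of even parity.
(ii)~If $M$ is a set of at most $t$ players and only the parties outside $M$
measure, then the joint state of $E$ and all the systems of $M$
depends on the outcomes only through their parity.
The $0$-secure states are the secret-sharing states of Ref.~\cite{Chi}.
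The $(m-1)$-secure states are those of Ref.~\cite{CL2} with a binary secret,
and include the genuine secret-sharing states of Ref.~\cite{CL1}.

Let $\EG(\rho)$ be the optimal asymptotic number of $(m+1)$-qubit GHZ states
obtained per copy of $\rho$ by local operations and classical communication
(LOCC). For two parties it is the distillable entanglement $E_D$.
Our main result is that
\begin{equation}
\frac{(4d)^{-(m-t)}}{2\ln 2}\le \inf_\rho \EG(\rho)
\le \log\Bigl(1+\frac{c_{m,t}}{d^{\,m-t}}\Bigr),
\label{eq:main}
\end{equation}
where $\rho$ runs over the $t$-secure states with $d_1=\cdots=d_m=d$
and arbitrary $d_0$, and $\log$ is to base two.
Here $c_{m,0}=c_{m,m-1}=1$, and $c_{m,t}<2(2m)^t$ in general.
Each further dishonest player that a state tolerates
therefore raises the guaranteed rate by one power of $d$.

We also treat private states, for which the known lower bounds are as follows.
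The bound of Horodecki and Augusiak~\cite{HA} depends on
matrix elements of the particular state.
Christandl and Ferrara~\cite{CF} bounded $E_D$ from below
by a locally measured relative entropy.
For a bipartite private bit with a shield of dimension $d$,
their bound, Pinsker's inequality, and the optimal data-hiding
estimates~\cite{LPW,Li} together give a rate of order $d^{-2}$,
whereas the example of Ref.~\cite{HHHO1} gives an upper bound of order $d^{-1}$.
We close this gap, up to a factor of two,
for any number of parties and any key size.
TABLE~\ref{Table} collects the bounds.

\begin{table}[h]
\caption{Bounds on the least GHZ rate when every player has a shield of
dimension $d$. The private states have a key with $K$ values.}
\label{Table}
\begin{center}
\begin{tabular}{c|c|c} \hline\hline
States & Lower bound & Upper bound \\ \hline
private & $\frac12\log(1+\frac{K-1}{d^m})$ & $\log(1+\frac{K-1}{d^m})$ \\
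$0$-secure & $(4d)^{-m}/(2\ln 2)$ & $\log(1+d^{-m})$ \\
$t$-secure & $(4d)^{t-m}/(2\ln 2)$ & $\log(1+c_{m,t}d^{\,t-m})$ \\
$(m-1)$-secure & $1/(8d\ln 2)$ & $\log(1+1/d)$ \\ \hline\hline
\end{tabular}
\end{center}
\end{table}

Beyond the parity scheme, we prove that a state realizing any perfect
secret-sharing scheme without redundant players is GHZ distillable
at an explicit rate. For the schemes in which any $t+1$ of the $m$ players
can recover the secret, the least rate is again of order $d^{-(m-t)}$.

{\em Private States.---}
In this part $A_0,\ldots,A_m$ have dimension $K\ge2$, and we write
$\ket{\bar z}=\ket{z}^{\otimes(m+1)}$.
A private state~\cite{HHHO1,AH} has the form
\begin{equation}
\gamma=\frac1K\sum_{z,z'=0}^{K-1}\ket{\bar z}\bra{\bar z'}
\otimes U_z\sigma U_{z'}^\dagger,
\label{eq:private}
\end{equation}
where $\sigma$ is a state and the $U_z$ are unitaries on the joint shield.
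Let $\Phi_K=K^{-1}\sum_{z,z'}\ket{\bar z}\bra{\bar z'}$ be the $K$-level
GHZ state, and let $\hat\Phi_K$ be its diagonal part.
We need the following form of the coherent key distillation of
Devetak and Winter~\cite{DW05}; see Ref.~\cite{SW} for related multipartite
protocols. The letter $H$ denotes von Neumann entropy.

\begin{Lem}\label{Lem:DW}
Suppose that a state has a purification
$\sum_z\ket{\bar z}\ket{\psi_z}_{QE}$, where the dealer holds $Q$.
Then $\EG\ge H(Z|E)$, where $Z$ is the measured key.
\end{Lem}
\begin{proof}
Take $N$ copies, $0<R<H(Z|E)$, and $l=\lfloor NR\rfloor$.
By privacy amplification~\cite{Renner}, there are functions $f$ with
$l$-bit values such that the joint state of $f(Z^N)$ and $E^N$ approaches,
in trace distance, a uniform string independent of $E^N$.
Every party computes $k=f(z^N)$ into a new register.
The players measure their old key registers in the Fourier basis and
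announce the results. This only produces phases depending on $z^N$,
which the dealer cancels. The state is now
$\sum_k\ket{\bar k}\ket{\chi_k}$, with $\ket{\chi_k}$ shared by
the dealer and Eve. The marginals of the $\ket{\chi_k}$ on $E^N$ are
Eve's unnormalized states given $k$, so that
\[
\sum_k 2^{-l/2}\Bigl\|\sqrt{\chi_k^{E^N}}\sqrt{\rho_E^{\otimes N}}\Bigr\|_1\to1,
\]
where $\rho_E$ is Eve's state on one copy.
By Uhlmann's theorem, an isometry of the dealer controlled by $k$
makes this sum the overlap of the state with the product of
$2^{-l/2}\sum_k\ket{\bar k}$ and a fixed purification of $\rho_E^{\otimes N}$.
\end{proof}

\begin{Thm}\label{Thm:private}
Let $\gamma$ be a private state and $D=d_1\cdots d_m$.
One copy of $\gamma$ can be converted with certainty by LOCC into
$D^{-1}\Phi_K+(1-D^{-1})\hat\Phi_K$. Moreover,
\begin{equation}
\EG(\gamma)\ge\frac12\log\Bigl(1+\frac{K-1}{D}\Bigr).
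\label{eq:private_rate}
\end{equation}
\end{Thm}
\begin{proof}
Player $j$ applies the instrument with Kraus operators
\begin{equation}
d_j^{-(K-1)/2}\sum_z\ket{z}_{A_j}\bra{z}\otimes\bra{i^{(j)}_z}_{A_j'},
\label{eq:Kraus}
\end{equation}
indexed by the lists $(i^{(j)}_0,\ldots,i^{(j)}_{K-1})$ of basis labels of $A_j'$,
and announces the list. The instrument is trace preserving, because
each label occurs in position $z$ in exactly $d_j^{K-1}$ lists.
In effect, the outcome of measuring the shield is put in position $z$
and the other positions are filled at random,
as in the convex-split construction~\cite{ADJ}.

Together the lists form a list $i=(i_0,\ldots,i_{K-1})$ of basis labels of
the $D$-dimensional system $A_1'\cdots A_m'$.
Define the isometries $J_z=U_z^\dagger\ket{i_z}$ from $A_0'$ into the joint
shield, and the projectors $\Pi_z=J_zJ_z^\dagger$.
If $\ket\varphi$ purifies $\sigma$, the unnormalized state for the outcome $i$ is
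\begin{equation}
\ket{\Psi_i}=\frac{1}{\sqrt{KD^{K-1}}}\sum_z\ket{\bar z}\otimes
J_z^\dagger\ket\varphi .
\label{eq:Psi_i}
\end{equation}
Let $\Ex$ denote the uniform average over $i$, so that
$(KD^{K-1})^{-1}\sum_i=(D/K)\Ex$.
Under this average the $\Pi_z$ are independent, and $\Ex\,\Pi_z=I/D$.

For the first claim, the dealer applies $J_z$, controlled by $A_0$,
into a local copy of the joint shield, and discards that copy.
The coefficient of $\ket{\bar z}\bra{\bar z'}$ in the output is
$(D/K)\Ex\bra\varphi\Pi_{z'}\Pi_z\ket\varphi$.
This equals $1/K$ for $z=z'$ and $1/(KD)$ otherwise, as required.

For the second claim, the dealer keeps $A_0'$ and the message $i$ instead.
The parties then share
$\omega=\bigoplus_i\T_E\ket{\Psi_i}\bra{\Psi_i}$,
which is purified by $E$ and a copy $E'$ of $i$.
Let $\hat\omega$ be $\omega$ with the key dephased.
Both $\ket{\Psi_i}$ and each term of Eq.~(\ref{eq:Psi_i}) are pure,
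so $H(\omega)=H(EE')$ and $H(\hat\omega)=H(ZEE')$.
Lemma~\ref{Lem:DW} thus gives
\begin{equation}
\EG(\gamma)\ge H(\hat\omega)-H(\omega)=\mathcal{D}(\omega\|\hat\omega),
\label{eq:relent}
\end{equation}
where $\mathcal D$ is the relative entropy.
To estimate it, consider the observable whose block for the outcome $i$ is
\[
O=\sum_{z\ne z'}\ket{\bar z}\bra{\bar z'}\otimes J_z^\dagger J_{z'},
\]
and put $\eta=(K-1)/D$. By independence,
\begin{align}
\T\,\omega O&=\frac DK\sum_{z\ne z'}\Ex\bra\varphi\Pi_z\Pi_{z'}\ket\varphi=\eta,
\nonumber\\
\T\,\omega O^2&=\frac DK\sum_z\sum_{z',z''\ne z}
\Ex\bra\varphi\Pi_{z''}\Pi_z\Pi_{z'}\ket\varphi
\nonumber\\
&=\eta+\frac{(K-1)(K-2)}{D^2}\le\eta+\eta^2 .
\label{eq:moments}
\end{align}
Here a term with $z'=z''$ equals $D^{-2}$, and any other term equals $D^{-3}$.
For $\hat\omega$ we have $\T\,\hat\omega O=0$,
and only the terms with $z'=z''$ remain, so $\T\,\hat\omega O^2=\eta$.

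Let $p_0$ and $p_1$ be the distributions of $O$ in $\hat\omega$ and $\omega$.
Their means differ by $\eta$, their variances are at most $\eta$,
and $p_1\le Kp_0$. We finish with the moment argument of
Nishiyama and Sason~\cite{NS}.
The mixture $p_\lambda=(1-\lambda)p_0+\lambda p_1$ has variance at most
$\eta+\lambda(1-\lambda)\eta^2$.
The function $g(\lambda)=\sum p_\lambda\ln(p_\lambda/p_0)$
has $g(0)=g'(0)=0$, and the Cauchy-Schwarz inequality gives
\[
g''(\lambda)=\sum\frac{(p_1-p_0)^2}{p_\lambda}
\ge\frac{\eta^2}{\mathrm{Var}(p_\lambda)}
\ge\frac{\eta}{1+\lambda(1-\lambda)\eta}.
\]
The last expression is symmetric under $\lambda\mapsto1-\lambda$, and hence
\begin{align*}
g(1)&=\int_0^1(1-\lambda)g''(\lambda)\,d\lambda
\ge\frac12\int_0^1\frac{\eta\,d\lambda}{1+\lambda(1-\lambda)\eta}\\
&\ge\frac12\int_0^1\frac{\eta\,d\lambda}{1+\lambda\eta}=\frac12\ln(1+\eta).
\end{align*}
By data processing, $\mathcal D(\omega\|\hat\omega)\ge g(1)/\ln2$,
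and (\ref{eq:private_rate}) follows from (\ref{eq:relent}).
\end{proof}

We remark that it is essential for the dealer to keep his shield.
For $K=2$, hashing applied to the single-copy output of
Theorem~\ref{Thm:private} gives only a rate of order $D^{-2}$.

{\em Secret-Sharing States.---}
We begin with bipartite splits.
For a set $S$ of parties, let $d_S=\prod_{i\in S}d_i$.

\begin{Thm}\label{Thm:split}
Every secret-sharing state has $E_D\ge\frac12\log(1+1/d_S)$ across the split
between a nonempty proper subset $S$ of the parties and the rest.
\end{Thm}
\begin{proof}
We use the reduction of Ref.~\cite{Chi}.
Each side adds all its key bits into one of them by controlled-NOT gates,
measures the others, and announces the results.
Two key strings remain possible, and they have opposite parities on $S$.
By (i) and (ii) they are equally likely and leave Eve in the same state.
By the Gisin-Hughston-Jozsa-Wootters (GHJW) theorem~\cite{GHJW},
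the two sides thus share a private state with $K=2$.
We sort the copies by the announced results, and apply
Theorem~\ref{Thm:private} with $S$ as the only player.
\end{proof}

When all the parties are separated, no single player knows the secret,
so the proof of Theorem~\ref{Thm:private} no longer applies.
We replace it with three lemmas.
The first expresses $t$-security as a symmetry,
by the argument used for the extreme values of $t$ in Refs.~\cite{Chi,CL2}.
Let $e_i$ be the string with a single $1$ at party $i$.

\begin{Lem}\label{Lem:char}
A state $\rho$ supported on the key strings of even parity is $t$-secure
if and only if, for every set $T$ of $m-t$ players and every $j\in T$,
we have $W\rho=\rho$ for some Hermitian unitary
\begin{equation}
W=\sum_u\ket{u+e_0+e_j}\bra{u}\otimes W_u .
\label{eq:W}
\end{equation}
Here $u$ runs over the key strings of $\{0\}\cup T$,
and $W_u$ acts on the shields of $\{0\}\cup T$.
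\end{Lem}
\begin{proof}
Let $\rho$ be $t$-secure, with purification $\sum_u\ket u\ket{\Psi_u}$,
and put $u'=u+e_0+e_j$. Let $M$ be the set of players outside $T$.
By (i) and (ii), the unnormalized vectors $\ket{\Psi_u}$ and $\ket{\Psi_{u'}}$
have the same marginal on $M$ and $E$.
For $u_0=0$, the GHJW theorem gives a unitary $W_u$ with
$W_u\ket{\Psi_u}=\ket{\Psi_{u'}}$, and we set $W_{u'}=W_u^\dagger$.

Conversely, let $|M|\le t$, and let $j$ be a player outside $M$.
Choose $T\ni j$ disjoint from $M$.
The corresponding $W$ acts neither on $M$ nor on $E$.
It maps the branch of the purification in which the parties outside $M$
hold a string $v$ to the branch in which they hold $v+e_0+e_j$.
These shifts connect all strings of equal parity, so all such branches
have the same unnormalized marginal on $M$ and $E$.
This proves (ii), and the case of empty $M$ proves (i).
\end{proof}

The second lemma lets the dealer estimate $W$ from local measurements
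of the players. The estimator is that of classical shadows~\cite{HKP}
with one subsystem left unmeasured~\cite{SKS};
for one measured party, the same reconstruction is used in Ref.~\cite{Li}.
We need a second moment that is linear in each measured dimension
and independent of the unmeasured one.

\begin{Lem}\label{Lem:shadow}
Let $S_1,\ldots,S_r$ have dimensions $s_k\ge2$, and let $R$ be any system.
On $RS_1\cdots S_r$, let $\ket\xi$ be a unit vector and
$G$ a Hermitian operator with $\|G\|\le1$.
For a product of unit vectors $\ket\psi=\bigotimes_k\ket{\psi_k}_{S_k}$, put
$\ket{\xi_\psi}_R=\langle\psi|\xi\rangle$ and
\[
L_\psi=\T_{S_1\cdots S_r}\Bigl[G\bigotimes_k
\bigl((s_k+1)\ket{\psi_k}\bra{\psi_k}-I\bigr)\Bigr].
\]
Let $d\mu=\prod_ks_k\,d\psi_k$, with $d\psi_k$ the uniform probability measure.
Then
\begin{align}
\int L_\psi\otimes\ket\psi\bra\psi\,d\mu&=G,\label{eq:first}\\
\int\bigl\|L_\psi\ket{\xi_\psi}\bigr\|^2d\mu&\le\prod_k 2s_k .\label{eq:second}
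\end{align}
\end{Lem}
\begin{proof}
In dimension $s$, the average of $\ket\psi\bra\psi^{\otimes p}$ is the sum of
the $p!$ permutation operators divided by $s(s+1)\cdots(s+p-1)$.
Using this for $p=1,2$ on each factor gives Eq.~(\ref{eq:first}).

For (\ref{eq:second}), we first take one system of dimension $s$,
write $\psi_a$ for the components of $\ket\psi$,
and define a positive operator $\Omega$ on tensors $\tau=(\tau_{abc})$ by
\[
\langle\tau,\Omega\tau\rangle=s\int\Bigl|\sum_{a,b,c}
\bigl((s+1)\bar\psi_a\psi_b-\delta_{ab}\bigr)\bar\psi_c\,\tau_{abc}\Bigr|^2d\psi .
\]
Decompose $\tau$ orthogonally as $\tau_{abc}=\theta_{abc}+\delta_{ab}w_c$,
where $\sum_a\theta_{aac}=0$. The sum inside the modulus becomes
$(s+1)\sum\bar\psi_a\psi_b\bar\psi_c\theta_{abc}+\sum\bar\psi_cw_c$.
Put $(C\tau)_a=\sum_b\tau_{abb}$, $\tilde\theta_{abc}=\theta_{cba}$,
and $\kappa=(s+1)/(s+2)$.
In the moment formulas, every permutation that contracts the first two indices
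of $\theta$ or of its conjugate contributes zero. The others give
\begin{align*}
\langle\tau,\Omega\tau\rangle={}&\|w\|^2+2\,\mathrm{Re}\langle w,C\theta\rangle\\
&+\kappa\bigl(\|\theta\|^2+\langle\theta,\tilde\theta\rangle+\|C\theta\|^2\bigr).
\end{align*}
Since $C\tau=w+C\theta$, $\kappa<1$, and
$\|\tilde\theta\|=\|\theta\|\le\|\tau\|$, we obtain
\begin{equation}
0\le\Omega\le C^\dagger C+2\kappa I .
\label{eq:Omega}
\end{equation}

Now let $a,b,c$ be multi-indices for $S_1\cdots S_r$, and take the
$R$-valued tensor $\tau_{abc}=\bra aG\ket b\,\langle c|\xi\rangle$.
The integral in (\ref{eq:second}) equals
$\langle\tau,(I_R\otimes\bigotimes_k\Omega_k)\tau\rangle$.
Inequalities between positive operators are preserved by tensor products,
so by (\ref{eq:Omega}) the integral is at most
\[
\sum_{J\subseteq\{1,\ldots,r\}}\|C_J\tau\|^2\prod_{k\notin J}2\kappa_k ,
\]
where $C_J$ applies $C$ to the systems in $J$.
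If $b$ and $c$ now run over the basis labels of the systems $S_k$ with
$k\notin J$, then
\[
\|C_J\tau\|^2=\sum_{b,c}\bigl\|G(\ket b\bra c\otimes I)\ket\xi\bigr\|^2
\le\prod_{k\notin J}s_k .
\]
The integral is therefore at most $\prod_k(1+2\kappa_ks_k)$.
Finally, $1+2\kappa s=2s-1+4/(s+2)\le2s$ for $s\ge2$.
\end{proof}

Only moments of order at most three were used.
By Carath\'eodory's theorem, each $d\psi_k$ may be replaced with a finitely
supported measure having the same moments, and we do so below.

The third lemma is GHZ hashing~\cite{MS,ChenLo}
with quantum side information at the dealer.
It allows all the players to be served by the same copies,
which keeps any factor of $m$ out of the lower bound in (\ref{eq:main}).
We write $X_i$ and $Z_i$ for the Pauli operators on $A_i$.

\begin{Lem}\label{Lem:hash}
Suppose that a state of the qubits $A_0,\ldots,A_m$ and a system $Q$ of the dealer
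is supported on the key strings of even parity.
Let $Y_j$ be the outcome of measuring $X_j$.
Then $Y_j$ is uniform, and $\EG\ge\min_{j\ge1}I(Y_j:A_0Q)$.
\end{Lem}
\begin{proof}
Write a purification of $N$ copies as $\ket\Psi=\sum_y\ket y\ket{\phi_y}$.
Here $y=(y_1,\ldots,y_m)$, with $y_j\in\F_2^N$, labels the players' $X$ bases,
and $\ket{\phi_y}$ belongs to the dealer and Eve.
For every $v\in\F_2^N$ the operator $Z_0^vZ_1^v\cdots Z_m^v$ fixes $\ket\Psi$.
Hence, with $\bar v=(v,\ldots,v)$,
\begin{equation}
\ket{\phi_{y+\bar v}}=Z_0^v\ket{\phi_y}.
\label{eq:cov}
\end{equation}
In particular, each $Y_j$ is uniform.

We use data compression with quantum side information~\cite{DW03,RR}:
if $h$ is drawn from a two-universal family whose output rate exceeds
$H(Y_j|A_0Q)$ by a constant, then a measurement on $(A_0Q)^N$ depending on
$h(y_j)$ returns $y_j$ with average error tending to zero.
Take $0<R<\min_jI(Y_j:A_0Q)$ and a uniformly random linear map $h$ to
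$\lceil N(1-R)\rceil$ bits.
We can then fix one $h$ for which all $m$ errors are at most $\varepsilon$,
where $\varepsilon\to0$ as $N\to\infty$.

Each player measures and announces $h(y_j)$.
For $j=1,\ldots,m$ in turn, the dealer applies the isometry
$V_j=\sum_{y'}\sqrt{\Lambda_{y'}}\otimes\ket{y'}$,
where $\{\Lambda_{y'}\}$ is the decoding measurement for player $j$.
For the analysis, we regard $V_j$ as controlled by $h(y_j)$
and defer the players' measurements.
Let $V_j'$ be the isometry that simply copies $y_j$ into the new register.
Since $\sqrt\Lambda\ge\Lambda$, the overlap of $V_j\ket\Psi$ and $V_j'\ket\Psi$
is at least $1-\varepsilon$, so their distance is at most $\sqrt{2\varepsilon}$.
For $k\ne j$, $V_k'$ commutes with $V_j$ and $V_j'$, and a telescoping sum gives
\[
\bigl\|(V_m\cdots V_1-V_m'\cdots V_1')\ket\Psi\bigr\|\le m\sqrt{2\varepsilon}.
\]
Up to a vanishing error, the dealer thus holds a coherent copy of $y$.
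He measures and announces all the sums $y_j+y_1$.
The strings consistent with the announcements are $y^*+\bar v$ with
$v\in\ker h$, for some publicly known $y^*$.
By Eq.~(\ref{eq:cov}), the state is proportional to
\[
\sum_{v\in\ker h}\ket{y^*+\bar v}\ket{y^*+\bar v}\,Z_0^v\ket{\phi_{y^*}}.
\]
The dealer undoes $Z_0^v$, controlled by his copy.
After local relabeling, this leaves a GHZ state
with $|\ker h|\ge2^{NR-1}$ levels.
\end{proof}

We can now prove the lower bound in (\ref{eq:main}).

\begin{Thm}\label{Thm:GHZ}
Every $t$-secure state $\rho$ satisfies
\begin{equation}
\EG(\rho)\ge\frac1{2\ln2}\,\min_{j\ge1}\,\max_{T\ni j}\,\prod_{k\in T}\frac1{4d_k},
\label{eq:GHZ}
\end{equation}
where $T$ runs over the sets of $m-t$ players.
\end{Thm}
\begin{proof}
Each player $k$ copies $A_k$ into a new qubit $\tilde A_k$ by a
controlled-NOT gate. Let $\ket\xi$ purify the resulting state.
The player then measures $S_k=\tilde A_kA_k'$, of dimension $s_k=2d_k$,
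with the measurement $s_k\ket{\psi_k}\bra{\psi_k}\,d\psi_k$,
and sends $\psi_k$ to the dealer.
The key qubits still have even parity, so Lemma~\ref{Lem:hash} applies,
with $Q$ consisting of $A_0'$ and the messages.

Fix $j$ and $T\ni j$, and take $W$ from Lemma~\ref{Lem:char}.
Let $G$ be $W$ with $\tilde A_k$ in place of $A_k$ for each $k\in T$.
Then $G$ flips $A_0$ and $\tilde A_j$ and applies the required $W_u$,
while $X_j$ flips $A_j$. Therefore $X_jG\ket\xi=\ket\xi$.

Apply Lemma~\ref{Lem:shadow} to $G$ and the systems $S_k$ with $k\in T$.
The Hermitian operator $L_\psi$ acts only on $A_0A_0'$,
so the dealer can measure it. Let $\ell$ be the outcome,
and regard $Y_j$ as taking the values $\pm1$.
Equations~(\ref{eq:first}) and (\ref{eq:second}) give
\[
\Ex[Y_j\ell]=\bra\xi X_jG\ket\xi=1,\qquad \Ex[\ell^2]\le\prod_{k\in T}4d_k .
\]
Put $\beta=\Ex[Y_j|\ell]$. Then $\Ex[\beta\ell]=1$, and hence
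$\Ex[\beta^2]\ge1/\Ex[\ell^2]$.
As $Y_j$ is uniform, data processing and Pinsker's inequality
for each value of $\ell$ yield
\[
I(Y_j:A_0Q)\ge I(Y_j:\ell)\ge\frac{\Ex[\beta^2]}{2\ln2}
\ge\frac1{2\ln2}\prod_{k\in T}\frac1{4d_k}.
\]
Lemma~\ref{Lem:hash} now gives (\ref{eq:GHZ}).
\end{proof}

{\em Generalization to arbitrary access structures.---}
Let $A_0$ have dimension $K$, and let the other $A_j$ have any finite dimensions.
Put $n_j=\dim A_jA_j'$.
Fix a monotone family of authorized sets of players,
in which every player belongs to some minimal authorized set.
A state {\em realizes} this family if the dealer's outcome $z$ is uniform,
the outcomes of each authorized set determine $z$,
and the joint state of each unauthorized set and Eve is independent of $z$.
No linearity of the scheme is assumed.

\begin{Thm}\label{Thm:access}
Every state $\rho$ that realizes such a family satisfies
\[
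\EG(\rho)\ge\frac1{2m}\min_{j\ge1}\max_{T\ni j}
\log\Bigl(1+\frac{K-1}{\prod_{k\in T}n_k}\Bigr),
\]
where $T$ runs over the complements, among the players,
of the maximal unauthorized sets.
\end{Thm}
\begin{proof}
Every player $j$ lies in some $T$. Indeed, we can remove $j$ from a minimal
authorized set and extend the result to a maximal unauthorized set,
which cannot contain $j$.

Let $M$ be a maximal unauthorized set with complement $T\ni j$.
The players in $M$ measure and announce their shares, and then withdraw.
Given the announcement, $z$ is still uniform and independent of $M$ and $E$,
which together purify the remaining state.
Each $k\in T$ can compute $z$ coherently into a new register,
because $M\cup\{k\}$ is authorized.
By the GHJW theorem, $\{0\}\cup T$ now holds a private state
in which player $k$ has the shield $A_kA_k'$.
After sorting the copies by the announcement, Theorem~\ref{Thm:private}
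gives GHZ states on $\{0\}\cup T$.
Measurements of $X$ by the other players in $T$ turn these into
Bell pairs between the dealer and $j$.
The parties spend a fraction $1/m$ of the copies on each $j$,
and the dealer distributes GHZ states by teleportation.
\end{proof}

If the authorized sets are those with more than $t$ players,
then every $T$ has $m-t$ members.
For fixed $m$ and share size, the rate is then at least of order $d^{-(m-t)}$.

{\em Examples.---}
We show that the bounds are tight by extending the swap example of
Ref.~\cite{HHHO1}. If $\Gamma$ is the partial transposition across a split,
then~\cite{VW}
\begin{equation}
\EG(\rho)\le E_D(\rho)\le\log\|\rho^\Gamma\|_1 ,
\label{eq:neg}
\end{equation}
and no state obtained from one copy of $\rho$ by LOCC has overlap
greater than $\|\rho^\Gamma\|_1/K$ with $\Phi_K$.
The swap $F$ of two $d$-dimensional systems satisfies $\|F^\Gamma\|_1=d$.

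\begin{Thm}\label{Thm:examples}
For given shield dimensions of the players, the following states exist.
In (c) and (d) all these dimensions equal $d$, and $0\le t\le m-1$.

(a) For each nonempty set $S$ of players, a secret-sharing state with
$E_D\le\log(1+1/d_S)$ between $S$ and the rest.
It is $(m-1)$-secure if $|S|=1$.

(b) For each $K$, a private state with $\|\gamma^\Gamma\|_1\le1+(K-1)/D$
between the dealer and the players.

(c) A $t$-secure state with $\EG\le\log(1+(2q^t-1)d^{\,t-m})$,
where $q\le2m$ is the least power of two greater than $m$.

(d) For each prime power $K>m$, a state with $n_j=Kd$ that realizes the
$(t+1)$-out-of-$m$ threshold structure and has
$\EG\le\log(1+(K^{t+1}-1)d^{\,t-m})$.
\end{Thm}
\begin{proof}
Let $\ket{g_z}$ be the normalized uniform superposition of the key strings of
parity $z$ on a given set of parties. Let $\pi$ denote the maximally mixed state.

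(a) Let $F$ swap the shields of $S$ with a shield of the dealer of dimension $d_S$,
and take
\[
\frac12\sum_{z,z'=0}^1\ket{g_z}_S\bra{g_{z'}}\otimes
\ket{g_z}_{\mathrm{rest}}\bra{g_{z'}}\otimes F^z\pi F^{z'} .
\]
Lemma~\ref{Lem:char} applies with $W=X_0X_jF$ for $j\in S$ and $W=X_0X_j$
otherwise. This shows $0$-security, and $(m-1)$-security when $|S|=1$.
After transposing $S$, the terms of the sum have trace norm $1$ for $z=z'$
and $1/d_S$ for $z\ne z'$, so (\ref{eq:neg}) gives the claim.

The other three states have a common form.
For each player $j$ and each letter $\lambda$ of a finite alphabet,
give the dealer a system $B_{j,\lambda}$ of dimension $d_j$.
For a word $c=(c_1,\ldots,c_m)$, let $U_c=\bigotimes_jF(A_j',B_{j,c_j})$.
Given a set $\mathcal C$ of words, orthonormal vectors $\ket{\alpha_c}$ of the
dealer, and unit vectors $\ket{\beta_c}$ of the players' keys, define
\begin{equation}
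\rho=\frac1{|\mathcal C|}\sum_{c,c'\in\mathcal C}
\ket{\alpha_c\beta_c}\bra{\alpha_{c'}\beta_{c'}}\otimes U_c\pi U_{c'}^\dagger .
\label{eq:example}
\end{equation}
Let $\Gamma$ transpose all the players.
For distinct systems $B$ and $\tilde B$ of the dealer,
$F(A_j',B)F(A_j',\tilde B)=F(B,\tilde B)F(A_j',B)$,
and the first factor on the right is a local unitary.
Each position at which $c$ and $c'$ differ thus contributes a factor $1/d_j$
to $\|(U_c\pi U_{c'}^\dagger)^\Gamma\|_1$, and each other position a factor $1$.
It follows that
\begin{equation}
\|\rho^\Gamma\|_1\le1+(|\mathcal C|-1)\max_{c\ne c'}
\prod_{j:\,c_j\ne c_j'}\frac1{d_j}.
\label{eq:code}
\end{equation}

(b) Take the $K$ constant words $(z,\ldots,z)$, with
$\ket{\alpha_c\beta_c}=\ket{\bar z}$, and use (\ref{eq:code}).

(c) We take the words from Shamir's scheme~\cite{Shamir}.
Fix distinct nonzero $a_1,\ldots,a_m\in\F_q$, and identify a polynomial $f$
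of degree at most $t$ with the word $(f(a_1),\ldots,f(a_m))$.
Distinct polynomials give words that differ in at least $m-t$ positions.
Let $\mathcal C$ consist of the $2q^t$ polynomials with $f(0)\in\{0,1\}$, and put
$\ket{\alpha_f}=\ket{f(0)}_{A_0}\ket f$ and $\ket{\beta_f}=\ket{g_{f(0)}}$,
where $\ket f$ is part of the dealer's shield.
The bound on the rate follows from (\ref{eq:neg}) and (\ref{eq:code}).
Given a set $T$ of $m-t$ players and $j\in T$, let $p$ be the polynomial of
degree $t$ with $p(0)=1$ and $p(a_k)=0$ for $k\notin T$. Then
\[
W=X_0X_j\sum_{f\in\mathcal C}\ket{f+p}\bra f\otimes U_{f+p}U_f^\dagger
\]
is unitary, acts only on $\{0\}\cup T$, and satisfies $W\rho=\rho$.
It is Hermitian because $\F_q$ has characteristic two.
By Lemma~\ref{Lem:char}, $\rho$ is $t$-secure.

(d) Use all $K^{t+1}$ polynomials of degree at most $t$ over $\F_K$,
with $\ket{\alpha_f}$ as in (c) and $\ket{\beta_f}=\ket{f(a_1)\cdots f(a_m)}$.
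The secret $f(0)$ is uniform, and any $t+1$ shares determine it.
For $|M|\le t$, choose $p$ of degree at most $t$ with $p(0)=1$
and $p(a_k)=0$ for $k\in M$.
As in (c), the shift $f\mapsto f+zp$ is implemented by a unitary acting outside
$M$ and $E$, and it takes the branch with secret $0$ to that with secret $z$.
Hence the state of $M$ and $E$ is independent of the secret.
The bound again follows from (\ref{eq:neg}) and (\ref{eq:code}).
\end{proof}

Parts (a) and (c) give the upper bound in (\ref{eq:main}):
we take $S$ to be all the players for $t=0$, and a single player for $t=m-1$.
Parts (a) and (b) show that the rates in Theorems~\ref{Thm:split} and
\ref{Thm:private} cannot be improved by more than a factor of two.
Part (b) also shows that the single-copy conversion in Theorem~\ref{Thm:private}
is exactly optimal, since its overlap with $\Phi_K$ is $[1+(K-1)/D]/K$.
Part (d) shows that Theorem~\ref{Thm:access} has the right order in $d$
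for threshold schemes.

To summarize, perfect security against $t$ of $m$ players guarantees
a GHZ rate of order $d^{-(m-t)}$, and in the worst case no more.
For private states and for bipartite splits the guaranteed rate is now known
within a factor of two, and a positive rate is guaranteed
for every access structure without redundant players.
The exact constants remain open.
So does the case in which the dealer's shield is also limited to dimension $d$.
All our lower bounds hold there, and they remain tight for $t=m-1$
and for bipartite private bits, but the matching examples for $m-t\ge2$
use a larger shield at the dealer.

\end{document}
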